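\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exple}{Example}

\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{On regularity and small-time behaviour of processes with exchangeable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, near time zero, every extremal process with exchangeable increments lies between two copies of one L\'evy process. The two laws can be mutually singular on every time interval, yet they agree on all increasing events of the germ $\sigma$-field. We give two applications. First, both processes have the same upper and lower functions, with no condition on the jumps or on the boundary. Second, we obtain a necessary and sufficient condition for the regularity of a half-line, which settles the remaining case of finite variation and zero drift.
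\end{abstract}

\section{Introduction and main results}

A basic question of fluctuation theory is whether a process started at $0$ enters $(0,\infty)$ immediately. When it does so almost surely, $0$ is called \emph{regular} for $(0,\infty)$. For L\'evy processes, Rogozin \cite{R} derived a criterion from the Wiener--Hopf factorisation and proved that infinite variation implies regularity. With finite variation, the sign of the drift decides the matter unless the drift vanishes. That last case was solved almost thirty years later by Bertoin \cite{B97}, through an integral test on the L\'evy measure.

In many models the increments are exchangeable rather than independent. This happens for L\'evy bridges, for limits of sampling without replacement, and for the processes which encode additive coalescents and inhomogeneous continuum random trees (cf. \cite{B01}, \cite{AMP}). A c\`adl\`ag process $X=(X_t)_{0\le t\le 1}$, continuous in probability and with $X_0=0$, has \emph{exchangeable increments} if the variables $X_{k/n}-X_{(k-1)/n}$, $1\le k\le n$, are exchangeable for every $n$. By Kallenberg's theorem (\cite{K73}, \cite{K05}), its law is a mixture of laws of \emph{extremal} processes
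\begin{equation}\label{X}
X_t=\alpha t+\sigma b_t+\sum_{i\ge1}\beta_i\big(\1_{\{U_i\le t\}}-t\big).
\end{equation}
Here $\alpha\in\mathbb R$, $\sigma\ge0$ and the real numbers $\beta_i$ are deterministic, with $\sum\beta_i^2<\infty$. The Brownian bridge $b$ and the uniform variables $U_i$ on $[0,1]$ are independent. We only consider extremal processes, since the results apply to a mixture after conditioning on its parameters. The process (\ref{X}) has finite variation exactly when $\sigma=0$ and $\sum|\beta_i|<\infty$. Its drift is then
$$d=\alpha-\sum_{i\ge1}\beta_i .$$

The small-time behaviour of (\ref{X}) was studied by Kallenberg (\cite{K74}, \cite{K05}). He extended several growth results from L\'evy processes, in particular by coupling $X$ with a L\'evy process up to a more regular remainder. In the finite variation case one has $X_t/t\to d$, which decides regularity when $d\ne0$. Angtuncio Hern\'andez and Uribe Bravo \cite{AU} extended Rogozin's theorem, showing that both half-lines are regular in the infinite variation case. They also related regularity to the continuity of the path at its minimum. Finite variation with $d=0$ is not covered by these criteria and, to our knowledge, has remained open. In that case $X_t$ can be smaller than every power of $t$, so an approximation with an error of power order says nothing about its sign.

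The natural object to compare with $X$ is the L\'evy process
\begin{equation}\label{Y}
Y_t=\alpha t+\sigma B_t+\sum_{i\ge1}\beta_i\big(N_i(t)-t\big),
\end{equation}
where the Brownian motion $B$ and the unit rate Poisson processes $N_i$ are independent. Its L\'evy measure is $\nu=\sum_{i:\beta_i\ne0}\delta_{\beta_i}$. The series in (\ref{X}) and (\ref{Y}) converge a.s. uniformly on $[0,1]$. In general $X$ and $Y$ cannot be coupled so as to coincide near $0$ (Example \ref{e1}). Our first result shows that they can always be ordered near $0$, in both directions and with no error term.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. For all parameters $(\alpha,\sigma,\beta)$, one can construct on one probability space a process $X$ with law (\ref{X}), two processes $Y^-$ and $Y^+$, each with law (\ref{Y}), and a random variable $\delta\in(0,1]$, such that almost surely
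\begin{equation}\label{sandwich}
Y^-_t\le X_t\le Y^+_t\qquad\text{for all }t\in[0,\delta],
\end{equation}
and
\begin{equation}\label{tail}
P(\delta<T)\le C\,T^{1/4},\qquad 0<T\le1 .
\end{equation}
\end{theorem}

\begin{rem}
The idea of the proof is the following. Under a natural coupling, $X-Y$ is smaller at time $s$ than the fluctuations of $Y$ by a factor of about $s^{1/2}$, once the large jumps are truncated. An Esscher-type change of the jump intensities pushes $Y$ up or down by a fraction $s^{1/4}$ of these fluctuations. This push exceeds the error, and its cost in total variation is summable over the dyadic scales.
\end{rem}

Let $\mathbb D$ be the space of real c\`adl\`ag functions on $[0,1]$, and let $\mathcal D_T$ be the $\sigma$-field generated by the coordinates up to time $T$. A set $A\subset\mathbb D$ is \emph{increasing} if $x\in A$ and $y\ge x$ pointwise imply $y\in A$.

\begin{theorem}\label{t2}
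Let $0<T\le1$ and let $A\in\mathcal D_T$ be increasing. Then
\begin{equation}\label{unif}
|P(X\in A)-P(Y\in A)|\le C\,T^{1/4},
\end{equation}
and, under the coupling of Theorem \ref{t1},
\begin{equation}\label{ind}
P\big(\1_A(X)\ne\1_A(Y^+)\big)\le 3C\,T^{1/4}.
\end{equation}
In particular, $P(X\in A)=P(Y\in A)\in\{0,1\}$ for every increasing $A\in\bigcap_{T>0}\mathcal D_T$.
\end{theorem}

\begin{rem}
For the single-time events $\{x_T>a\}$, bounds like (\ref{unif}) belong to the theory of approximation by accompanying laws of Kolmogorov \cite{Ko} and Le Cam \cite{LC}, where Zaitsev \cite{Z} obtained the optimal order. Our splitting of the jumps according to their rank is borrowed from that theory. Inequality (\ref{unif}) covers all increasing events of the whole path. We do not claim that the exponent $1/4$ is optimal, and its value plays no role below.
\end{rem}

We now turn to applications. The first transfers to $X$ every small-time integral test and every one-sided law of the iterated logarithm which holds for $Y$, with the same constants.

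\begin{theorem}\label{t3}
Let $X$ and $Y$ be given by (\ref{X}) and (\ref{Y}).
\begin{enumerate}
\item For any function $f:(0,1]\to\mathbb R$, the probability that $X_t>f(t)$ for arbitrarily small $t>0$ is $0$ or $1$, and is the same as for $Y$.
\item For any functions $a:(0,1]\to\mathbb R$ and $f:(0,1]\to(0,\infty)$, the upper and lower limits of $(X_t-a(t))/f(t)$ as $t\downarrow0$ are a.s. constants in $[-\infty,\infty]$, and are the same as for $Y$.
\item If $f>0$ is regularly varying at $0$, then $\liminf_{t\downarrow0}\sup_{s\le t}|X_s|/f(t)$ is a.s. a constant in $[0,\infty]$, and is the same as for $Y$.
\end{enumerate}
\end{theorem}

The second application answers the question of regularity. Put
\begin{equation}\label{J}
h(x)=\sum_{j:\,\beta_j<0}\min\Big(1,\frac{|\beta_j|}{x}\Big)\quad(x>0),
\qquad
J=\sum_{i:\,\beta_i>0}\frac1{1+h(\beta_i)} .
\end{equation}

\begin{theorem}\label{t4}
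For the process (\ref{X}), the following statements are equivalent.
\begin{enumerate}
\item The point $0$ is regular for $(0,\infty)$.
\item $\displaystyle\int_0^1P(X_t>0)\,\frac{dt}{t}=\infty$.
\item One of the following holds: $X$ has infinite variation; $X$ has finite variation and $d>0$; $X$ has finite variation, $d=0$ and $J=\infty$.
\end{enumerate}
If they fail, then a.s. $X_t\le0$ for all sufficiently small $t$.
\end{theorem}

\begin{rem}
The criterion for $(-\infty,0)$ follows by considering $-X$. The new case in statement 3 is $d=0$. The proof treats all cases at once, so it also gives another proof of the regularity theorem of \cite{AU}. An Esscher transform is used in \cite{AU} as well, where it is applied to $X$ itself. Here we change the measure for $Y$, in a different way at each time scale.
\end{rem}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

The Brownian part, the positive jumps and the negative jumps will be coupled separately. For the Brownian part we use time inversion, a known way of making Brownian paths agree initially (cf. \cite{HJ}).

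\begin{lemma}\label{l1}
A Brownian bridge $b$ and a Brownian motion $B$ can be coupled so that $b=B$ on $[0,\delta_0]$, where $\delta_0\in(0,1]$ and $P(\delta_0<T)\le\sqrt{2T}$ for $0<T\le1$.
\end{lemma}

\begin{proof}
Let $W$ and $V$ be independent Brownian motions, with $W_0=0$ and $V_0$ standard normal. Let $\tau$ be their meeting time, and let $V'$ be equal to $V$ before $\tau$ and to $W$ afterwards. By the strong Markov property, $V'$ has the law of $V$. Set $b_0=B_0=0$ and
$$b_t=tW_{1/t-1},\qquad B_t=tV'_{1/t-1},\qquad 0<t\le1 .$$
These are continuous centred Gaussian processes. For $s\le t$ their covariances are $s(1-t)$ and $s$ respectively. They agree up to time $\delta_0=1/(1+\tau)$. By the reflection principle,
$$P(\tau>u)\le\frac{E|V_0|}{\sqrt{\pi u}}\le u^{-1/2}.$$
Taking $u=(1-T)/T$ gives the claim for $T\le1/2$. For $T>1/2$ it is trivial.
\end{proof}

Next we couple the uniform variables with the Poisson processes. Let $N_i'$, $i\ge1$, be Poisson processes on $[0,1)$ with intensity $\frac{r}{1-r}\,dr$, independent of each other and of the $N_i$. Let $U_i$ be the first point of $N_i+N_i'$. This sum has intensity $dr/(1-r)$, so the $U_i$ are independent and uniform on $[0,1]$. Put
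$$\chi_i(t)=\1_{\{U_i\le t\}},\qquad\Delta_i(t)=\chi_i(t)-N_i(t).$$

\begin{lemma}\label{l2}
Let $0<t\le1/2$. Then $P(\Delta_i\not\equiv0\text{ on }[0,t])\le t^2$ for every $i$. Moreover, for every square summable sequence $(c_i)$,
\begin{equation}\label{max}
E\sup_{r\le t}\Big|\sum_ic_i\Delta_i(r)\Big|^2\le9t^2\sum_ic_i^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have
$$\Delta_i(t)=\int_0^t\big(1-\chi_i(r-)\big)\,dN_i'(r)-\int_0^t\chi_i(r-)\,dN_i(r).$$
The two integrals are counting processes with no common jumps. Their compensators are
$$\int_0^t\big(1-\chi_i(r)\big)\frac{r}{1-r}\,dr\qquad\text{and}\qquad\int_0^t\chi_i(r)\,dr ,$$
and each has mean $t^2/2$. The expected number of jumps of $\Delta_i$ in $[0,t]$ is therefore $t^2$, which proves the first claim. We also obtain
$$\Delta_i(t)=M_i(t)+\int_0^t\frac{r-\chi_i(r)}{1-r}\,dr ,$$
where the $M_i$ are independent centred martingales with $EM_i(t)^2=t^2$.

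It is enough to prove (\ref{max}) for finite sums. Write $|c|^2=\sum c_i^2$. By Doob's inequality, the $L^2$ norm of $\sup_{r\le t}|\sum c_iM_i(r)|$ is at most $2t|c|$. The variables $r-\chi_i(r)$ are independent and centred, with variance $r(1-r)$. Hence, for $r\le1/2$,
$$\Big\|\sum_ic_i\frac{r-\chi_i(r)}{1-r}\Big\|_{L^2}=|c|\sqrt{\frac r{1-r}}\le|c| .$$
By Minkowski's inequality, the supremum of the absolute value of the integral term has $L^2$ norm at most $t|c|$. Adding the two bounds gives (\ref{max}).
\end{proof}

The next lemma is a standard estimate for the cost of changing Poisson intensities. Given an interval $I$ of length $s$ and a sequence $\theta=(\theta_i)$ with $|\theta_i|<1$, let $P_\theta$ be the law of a sequence of independent Poisson point processes on $I$ with rates $1+\theta_i$.

\begin{lemma}\label{l3}
If $s\sum\theta_i^2\le\varepsilon^2$ with $0\le\varepsilon\le1$, then $\sup_A|P_\theta(A)-P_0(A)|\le\varepsilon$.
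\end{lemma}

\begin{proof}
On the first $m$ coordinates, the density of $P_\theta$ with respect to $P_0$ is
$$L_m=\prod_{i\le m}(1+\theta_i)^{N_i(I)}e^{-s\theta_i},$$
where $N_i(I)$ is the number of points of the $i$-th coordinate. We have $E_0L_m^2=\exp(s\sum_{i\le m}\theta_i^2)\le e^{\varepsilon^2}$. So the martingale $(L_m)$ converges in $L^2(P_0)$ to $L=dP_\theta/dP_0$, and the total variation distance equals
$$\tfrac12E_0|L-1|\le\tfrac12\big(e^{\varepsilon^2}-1\big)^{1/2}\le\varepsilon .\qedhere$$
\end{proof}

We come to the main step.

\begin{lemma}\label{l4}
Theorem \ref{t1} holds when $\alpha=\sigma=0$ and all $\beta_i$ are nonnegative.
\end{lemma}

\begin{proof}
After reordering, and adding or deleting zero terms, we may assume that $(\beta_i)_{i\ge1}$ is an infinite nonincreasing sequence. Construct $X$ and $Y$ from the variables $U_i$ and $N_i$ of Lemma \ref{l2}, so that
\begin{equation}\label{diff}
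X-Y=\sum_i\beta_i\Delta_i .
\end{equation}

\emph{Step 1: the parameters at one scale.} For $k\ge3$ put
$$s_k=2^{-k},\qquad I_k=(s_k,2s_k],\qquad n_k=\lceil s_k^{-7/4}\rceil .$$
The intervals $I_k$ form a partition of $(0,1/4]$. Define
$$\gamma_{k,i}=\min(\beta_i,\beta_{n_k}),\qquad w_k=\Big(\sum_i\gamma_{k,i}^2\Big)^{1/2},\qquad\mu_k=s_k^{3/4}w_k .$$
Note that
\begin{equation}\label{w}
w_k^2=n_k\beta_{n_k}^2+\sum_{i>n_k}\beta_i^2<\infty ,
\end{equation}
and that $w_k>0$ if and only if $\beta_{n_k}>0$. Set
$$\theta_{k,i}=s_k^{-1/4}\,\gamma_{k,i}/w_k$$
if $w_k>0$, and $\theta_{k,i}=0$ otherwise. By (\ref{w}),
$$0\le\theta_{k,i}\le s_k^{-1/4}n_k^{-1/2}\le s_k^{5/8}<1 .$$
Moreover,
\begin{equation}\label{cost}
s_k\sum_i\theta_{k,i}^2\le s_k^{1/2},\qquad s_k\sum_i\theta_{k,i}\gamma_{k,i}=\mu_k .
\end{equation}

\emph{Step 2: construction of $Y^\pm$.} We identify counting processes with their point measures. Let $K_i^+$, $i\geq 1$, be Poisson processes on $(0,1/4]$ with rate $\theta_{k,i}$ on $I_k$, independent of each other and of everything defined so far. Next, mark each point of $N_i$ in $I_k$ independently with probability $\theta_{k,i}$, and let $K_i^-$ consist of the marked points.

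Fix one of the two signs. By superposition or thinning, the blocks
$$\Xi_k^\pm=\big((N_i\pm K_i^\pm)|_{I_k}\big)_{i\ge1},\qquad k\ge3,$$
are independent, and $\Xi_k^\pm$ has law $P_{\pm\theta_k}$ on $I_k$. By (\ref{cost}) and Lemma \ref{l3}, this law is within $s_k^{1/4}$ of $P_0$ in total variation. A maximal coupling therefore gives a block $\widehat\Xi_k^\pm$ with law $P_0$ such that
\begin{equation}\label{maxcoupling}
P\big(\widehat\Xi_k^\pm\ne\Xi_k^\pm\big)\le s_k^{1/4}.
\end{equation}
We take $\widehat\Xi_k^\pm$ to be a measurable function of $\Xi_k^\pm$ and of a new independent uniform variable, one for each $k$ and each sign. For a fixed sign, the blocks $\widehat\Xi_k^\pm$ are then still independent.

Put these blocks together and complete them by the points of $(N_i)$ in $(1/4,1]$. For each sign, this gives a sequence $(N_i^\pm)_{i\ge1}$ of independent unit rate Poisson processes on $[0,1]$. Hence each of the processes
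$$Y_t^\pm=\sum_i\beta_i\big(N_i^\pm(t)-t\big)$$
has exactly the law of $Y$.

\emph{Step 3: the good events.} Let $E_k$ be the event on which the following four conditions hold:
\begin{itemize}
\item[(a)] $\widehat\Xi_k^\pm=\Xi_k^\pm$ for both signs;
\item[(b)] $\Delta_i\equiv0$ on $[0,4s_k]$ for all $i\le n_k$;
\item[(c)] $\sup_{t\le4s_k}\big|\sum_{i>n_k}\beta_i\Delta_i(t)\big|\le\mu_k/2$;
\item[(d)] $\sum_i\gamma_{k,i}K_i^\pm(I_k)\ge\mu_k/2$ for both signs.
\end{itemize}
We estimate $P(E_k^c)$ by a union bound, so no independence between these conditions is needed.

By (\ref{maxcoupling}), (a) fails with probability at most $2s_k^{1/4}$. Since $4s_k\le1/2$, Lemma \ref{l2} shows that (b) fails with probability at most $16n_ks_k^2\le32s_k^{1/4}$. Conditions (c) and (d) are automatic when $w_k=0$, so assume $w_k>0$. By (\ref{max}), (\ref{w}) and Chebyshev's inequality, (c) fails with probability at most
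$$\frac{9(4s_k)^2w_k^2}{(\mu_k/2)^2}=576\,s_k^{1/2}.$$

For (d), fix a sign and call the sum $S$. The variables $K_i^\pm(I_k)$, $i\ge1$, are independent and Poisson with means $s_k\theta_{k,i}$. We use $e^{-x}-1\le-x+x^2/2$ for $x\geq0$, the bound $\gamma_{k,i}\le\beta_{n_k}$, and (\ref{cost}). For $\lambda>0$ they give
$$\log Ee^{-\lambda S}=s_k\sum_i\theta_{k,i}\big(e^{-\lambda\gamma_{k,i}}-1\big)\le-\lambda\mu_k+\tfrac12\lambda^2\beta_{n_k}\mu_k .$$
By (\ref{w}), $\mu_k/\beta_{n_k}\ge s_k^{3/4}n_k^{1/2}\ge s_k^{-1/8}$. Taking $\lambda=1/(2\beta_{n_k})$ and using $e^{-x}\le2/x^2$, we find
$$P(S<\mu_k/2)\le\exp\Big(-\frac{\mu_k}{8\beta_{n_k}}\Big)\le\exp\big(-s_k^{-1/8}/8\big)\le128\,s_k^{1/4}.$$
Altogether,
\begin{equation}\label{bad}
P(E_k^c)\le(2+32+576+256)\,s_k^{1/4}=866\,s_k^{1/4}.
\end{equation}

\emph{Step 4: conclusion.} By (\ref{bad}) and the Borel--Cantelli lemma, there is a.s. a smallest $m\ge3$ such that $E_k$ holds for all $k\ge m$. Put $\delta=2s_m$. By (a), $N_i^\pm=N_i\pm K_i^\pm$ on $[0,\delta]$ for every $i$. The series defining $Y$ and $Y^\pm$ converge, so
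\begin{equation}\label{push}
Y_t^\pm=Y_t\pm G_t^\pm\quad\text{for }t\le\delta,\qquad\text{where }G_t^\pm=\sum_i\beta_iK_i^\pm\big((0,t]\big).
\end{equation}
Let $0<t\le\delta$, and choose $k\ge m+1$ with $2s_k<t\le4s_k$. Then $I_k\subset(0,t]$. Using (\ref{diff}), (b) and (c), and then (d) and $\gamma_{k,i}\le\beta_i$, we get
$$|X_t-Y_t|\le\frac{\mu_k}2\le\sum_i\gamma_{k,i}K_i^\pm(I_k)\le G_t^\pm$$
for both signs. Together with (\ref{push}), this proves (\ref{sandwich}).

Finally, let $T\le1/4$, and choose $l\ge3$ with $s_l<T\le2s_l$. If $\delta<T$, then $m>l$, so some $E_k$ with $k\ge l$ fails. Hence
$$P(\delta<T)\le866\sum_{k\ge l}s_k^{1/4}\le C_1T^{1/4},\qquad C_1=\frac{866}{1-2^{-1/4}} .$$
For $T>1/4$ this bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Write $X_t=\alpha t+\sigma b_t+X_t^{(1)}-X_t^{(2)}$. Here $X^{(1)}$ and $X^{(2)}$ are processes of the kind treated in Lemma \ref{l4}, built respectively from the positive $\beta_i$ and from the absolute values of the negative $\beta_i$. Take three independent couplings: $(b,B,\delta_0)$ from Lemma \ref{l1}, and $(X^{(j)},Y^{(j),-},Y^{(j),+},\delta_j)$, $j=1,2$, from Lemma \ref{l4}. Set
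$$Y_t^\pm=\alpha t+\sigma B_t+Y_t^{(1),\pm}-Y_t^{(2),\mp},\qquad\delta=\min(\delta_0,\delta_1,\delta_2).$$
For each sign, the three random terms are independent, so $Y^\pm$ has law (\ref{Y}). The inequalities (\ref{sandwich}) follow by addition, and (\ref{tail}) holds with $C=2C_1+\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $x\in A$ and that $y\ge x$ on $[0,T]$. Then $\max(x,y)\in A$, and this function coincides with $y$ on $[0,T]$. Since $A\in\mathcal D_T$, it follows that $y\in A$. With $p=P(\delta<T)$, (\ref{sandwich}) therefore gives
$$P(Y^-\in A,\ X\notin A)\le p,\qquad P(X\in A,\ Y^+\notin A)\le p .$$
As $Y^-$ and $Y^+$ both have the law of $Y$, we obtain $|P(X\in A)-P(Y\in A)|\le p$, which yields (\ref{unif}). Furthermore,
$$P(Y^+\in A,\ X\notin A)=P(Y\in A)-P(X\in A)+P(X\in A,\ Y^+\notin A)\le2p ,$$
and (\ref{ind}) follows. For the last assertion, let $T\downarrow0$ in (\ref{unif}) and apply Blumenthal's zero-one law to $Y$.
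\end{proof}

\begin{exple}\label{e1}
The monotonicity assumption in Theorem \ref{t2} cannot be removed. Suppose that the $\beta_i$, $i\ge1$, are nonzero and distinct. Let $A$ be the set of paths which, in every interval $(0,T)$, have two jumps of equal size. Then $A\in\bigcap_{T>0}\mathcal D_T$ and $P(X\in A)=0$. On the other hand, for each $T>0$ the events $\{N_i(T/2)\ge2\}$ are independent and have the same positive probability, so $P(Y\in A)=1$. The laws of $X$ and $Y$ are thus mutually singular on every $\mathcal D_T$.

In this example $\delta$ cannot be bounded below by a positive constant $T$. Indeed, $EX_t=EY_t^+$ for all $t$, so (\ref{sandwich}) would force $X=Y^+$ on $[0,T]$.
\end{exple}

\section{Proof of Theorem \ref{t3}}

Since nothing is assumed about the boundary, we first check measurability.

\begin{lemma}\label{l5}
For any $f:(0,1]\to\mathbb R$ and $0<T\le1$, the set
$$A_T(f)=\{x\in\mathbb D:\ x_t>f(t)\text{ for some }t\in(0,T)\}$$
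belongs to $\mathcal D_T$.
\end{lemma}

\begin{proof}
For $q\in\mathbb Q$ let $F_q=\{t\in(0,T):f(t)<q\}$. Let $S_q$ be a countable dense subset of $F_q$ which contains the countably many points of $F_q$ that are isolated from the right in $F_q$. Every point of $F_q$ then belongs to $S_q$ or is a decreasing limit of points of $S_q$. By right-continuity,
$$A_T(f)=\bigcup_{q\in\mathbb Q}\ \bigcup_{t\in S_q}\{x:\ x_t>q\}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The set $A(f)=\bigcap_nA_{1/n}(f)$ is increasing, and by Lemma \ref{l5} it belongs to every $\mathcal D_T$. Assertion 1 follows from Theorem \ref{t2}.

For assertion 2, note that for every $x\in\mathbb D$,
$$\limsup_{t\downarrow0}\frac{x_t-a(t)}{f(t)}=\sup\{c\in\mathbb Q:\ x\in A(a+cf)\}.$$
Applying assertion 1 to each rational $c$ settles the upper limit. The lower limit is obtained by replacing $X$, $Y$ and $a$ by $-X$, $-Y$ and $-a$.

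For assertion 3, write $x_t^*=\sup_{s\le t}|x_s|$ and $T_k=e^{-\sqrt k}$. Then $T_{k+1}/T_k\to1$ and $\sum T_k^{1/4}<\infty$. Since $x^*$ is nondecreasing, the uniform convergence theorem for regularly varying functions gives
\begin{equation}\label{chung}
\liminf_{t\downarrow0}\frac{x_t^*}{f(t)}=\inf\{c\in\mathbb Q,\ c>0:\ x_{T_k}^*\le cf(T_k)\text{ for infinitely many }k\}.
\end{equation}
The set $\{x^*_{T_k}\le cf(T_k)\}$ is a difference of two increasing sets of $\mathcal D_{T_k}$, namely
$$\Big\{\inf_{s\le T_k}x_s\ge-cf(T_k)\Big\}\setminus\Big\{\sup_{s\le T_k}x_s>cf(T_k)\Big\}.$$
By (\ref{ind}), the probability that exactly one of $X$ and $Y^+$ belongs to it is at most $6CT_k^{1/4}$. By the Borel--Cantelli lemma, almost surely, for every rational $c>0$ this happens for only finitely many $k$. So the quantity (\ref{chung}) takes a.s. the same value at $X$ and at $Y^+$. This value is a.s. constant by Blumenthal's zero-one law.
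\end{proof}

\section{Proof of Theorem \ref{t4}}

We use the following theorem of Rogozin \cite{R} and Bertoin \cite{B97}; see also \cite[Theorem 6.5]{Ky}.

\begin{lemma}\label{l6}
Let $Y$ be a real L\'evy process with L\'evy measure $\nu$, which is neither identically zero nor a compound Poisson process. Then $0$ is regular for $(0,\infty)$ if and only if $\int_0^1t^{-1}P(Y_t>0)\,dt=\infty$. This always holds when $Y$ has infinite variation. When $Y$ has finite variation and drift $d$, it holds if $d>0$ and fails if $d<0$. If $d=0$ and $\nu((-\infty,0))>0$, it holds if and only if
\begin{equation}\label{bertoin}
\int_{(0,1)}\frac{x\,\nu(dx)}{\int_0^x\nu((-\infty,-y))\,dy}=\infty .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t4}]
By assertion 1 of Theorem \ref{t3} with $f=0$, statement 1 holds for $X$ if and only if it holds for $Y$. The same assertion shows that, if statement 1 fails, then a.s. $X\le0$ near $0$. By (\ref{unif}),
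$$\int_0^1\big|P(X_t>0)-P(Y_t>0)\big|\,\frac{dt}t\le4C ,$$
so statement 2 also holds for $X$ if and only if it holds for $Y$. Finally, $Y$ has finite variation if and only if $X$ has, and then
$$Y_t=d\,t+\sum_i\beta_iN_i(t),$$
so the two drifts agree. It is therefore enough to prove the equivalences for $Y$.

Lemma \ref{l6} gives them directly, except in the case of finite variation with $d=0$. There we distinguish three situations.

Suppose that only finitely many $\beta_i$ are nonzero. Then $Y$ vanishes near $0$, $P(Y_t>0)=O(t)$ and $J<\infty$. All three statements fail.

Suppose that infinitely many $\beta_i$ are nonzero and none is negative. Then a.s. $Y_t>0$ for all $t>0$. Also $h=0$, so $J=\infty$. All three statements hold.

Suppose that infinitely many $\beta_i$ are nonzero and at least one is negative. We have
$$\int_0^x\nu((-\infty,-y))\,dy=\sum_{j:\,\beta_j<0}\min(x,|\beta_j|)=x\,h(x),$$
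so the integral in (\ref{bertoin}) equals $\sum_{i:\,0<\beta_i<1}1/h(\beta_i)$. The function $h$ is positive, and $h(x)\ge1$ for small $x$. Since $\beta_i\to0$, all but finitely many of the positive $\beta_i$ satisfy $\beta_i<1$ and
$$h(\beta_i)\le1+h(\beta_i)\le2h(\beta_i).$$
Hence (\ref{bertoin}) is equivalent to $J=\infty$, and Lemma \ref{l6} completes the proof.
\end{proof}

\begin{exple}
Let $\sigma=d=0$, $p>1$ and $r>0$. Let the negative jumps be $-j^{-p}$, $j\ge1$, and the positive jumps $i^{-p}(\log i)^{-r}$, $i\ge2$. Then $h(x)$ is of order $x^{-1/p}$ as $x\downarrow0$, so the terms of $J$ are of order $i^{-1}(\log i)^{-r/p}$. Thus $0$ is regular for $(0,\infty)$ if and only if $r\le p$. In particular, regularity can hold although the $i$-th positive jump is negligible compared with the $i$-th negative one.
\end{exple}

\begin{exple}
Let $\sigma=d=0$ and $r>0$. Let the negative jumps be $-e^{-j}$, $j\ge1$, and the positive jumps $\exp(-i(\log i)^r)$, $i\ge3$. By the Borel--Cantelli lemma, for small $t$ only jumps with index at least $t^{-1/2}$ have occurred by time $t$. Hence a.s. $X_t=O(e^{-1/\sqrt t})$, which is smaller than every power of $t$. Here $h(x)\sim\log(1/x)$ as $x\downarrow0$, and Theorem \ref{t4} shows that $0$ is regular for $(0,\infty)$ if and only if $r\le1$.
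\end{exple}

\end{document}
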